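\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage{epigraph}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}

\title{Rules of Three from a Rule of Two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the Rule of Three of Blasiak and Fomin for
noncommutative elementary symmetric functions, by fixing the largest index
and applying an elementary Rule of Two to the others.
\end{abstract}

\maketitle

\setlength{\epigraphwidth}{270pt}
\epigraph{Two added to one---if that could but be done}
{\textit{The Hunting of the Snark}, by Lewis Carroll}

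\section*{Introduction}

Blasiak and Fomin~\cite{ROT} discovered several families of commutation
relations, indexed by the subsets of $\{1,\dots,N\}$, which are governed by
the subsets with at most three elements. Their main example concerns elements
$u_1,\dots,u_N,v_1,\dots,v_N$ of an arbitrary ring. With $x$ and $y$ central
variables, the following are equivalent (cf.\ Theorem~\ref{t:main}):
\begin{itemize}
\item
the products $(1+xu_{s_m})\cdots(1+xu_{s_1})$ and
$(1+yv_{s_m})\cdots(1+yv_{s_1})$ commute whenever $s_1<\cdots<s_m$;
\item
for $m\le3$, the first product commutes with $v_{s_1}+\cdots+v_{s_m}$, and the
second with $u_{s_1}+\cdots+u_{s_m}$.
\end{itemize}

We prove this from scratch in about a page. The idea is that adjoining a new
largest index multiplies both sides of the commutation relation by the same
explicit factor. To find this factor, one conjugates a single element by a
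product. Such conjugations obey a Rule of Two, and the new index brings the
count to three.

Section~\ref{s:sym} states the theorem and compares our argument with earlier
ones. Section~\ref{s:inv} states further results of~\cite{ROT} which yield to
the same method. The entire proof of Theorem~\ref{t:main} is in
Section~\ref{s:proof}. The other theorems are proved in Section~\ref{s:other},
in a few lines each.

\section{The Rule of Three for elementary symmetric functions}
\label{s:sym}

All rings are associative and unital, and $[g,h]=gh-hg$. The letters $S$ and
$T$ stand for subsets of $\{1,\dots,N\}$. Given a tuple $\bu=(u_1,\dots,u_N)$
of elements of a ring, its \emph{noncommutative elementary symmetric functions}
are
\begin{equation}
\label{e:ek}
e_k(\bu_S)=\sum_{\substack{i_1>\cdots>i_k\\ i_1,\dots,i_k\in S}}
u_{i_1}\cdots u_{i_k},
\end{equation}
with $e_0(\bu_S)=1$, and $e_k(\bu_S)=0$ for $k<0$ or $k>|S|$.

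\begin{theorem}[{The Rule of Three, \cite[Theorem~1.1]{ROT}}]
\label{t:main}
For a ring $R$ and tuples $\bu,\bv\in R^N$, consider the relations
\begin{equation}
\label{e:main}
[e_k(\bu_S),e_\ell(\bv_S)]=0.
\end{equation}
The following are equivalent:
\begin{itemize}
\item \eqref{e:main} holds for all $S$ and all $k,\ell$;
\item \eqref{e:main} holds for $|S|\le3$ and all $k,\ell$;
\item \eqref{e:main} holds for $|S|\le3$ and $k\ell\le3$.
\end{itemize}
\end{theorem}

Our proof also computes the products in question.

\begin{corollary}
\label{c:product}
Under the equivalent conditions of Theorem~\ref{t:main}, every $S$ satisfies
\[
\sum_{k,\ell}x^ky^\ell\,e_k(\bu_S)\,e_\ell(\bv_S)
=\prod_{c\in S}\Big((1+xu_c)(1+yv_c)+xy\sum_{a\in S,\ a<c}[u_a,v_c]\Big),
\]
where $c$ decreases from left to right.
\end{corollary}

\begin{remark}
The case $\bu=\bv$ of Theorem~\ref{t:main} is due to
Kirillov~\cite[Theorem~2.24]{Kirillov} and to Blasiak and
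Fomin~\cite[Theorem~2.3]{BF}. It underlies the theory of noncommutative Schur
functions. We follow the established practice of proving such statements by
induction on products of the invertible series $1+xu_i$; see Fomin and
Stanley~\cite{FS} and Fomin and Greene~\cite[Lemma~3.1]{FG}.
\end{remark}

\begin{remark}
The only earlier proof of the full Theorem~\ref{t:main} that we know is the
original one. It passes through Lemmas~6.1--6.3 and 7.1--7.2, Theorem~7.4,
Corollary~7.5, and Theorem~3.5 of~\cite{ROT}. Its induction removes the
smallest index, the largest index, and both. The three resulting relations are
then combined by means of a long identity in six noncommuting elements and the
inverse of one of them.

We retain two observations from that proof. One is the symmetry
$[v_a,u_c]=[u_a,v_c]$. The other is that, in the notation of
Section~\ref{s:proof}, the element $g_c^{-1}[v_a,g_c]$ commutes with $g_b$ for
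$a<b<c$; see the proofs of \cite[Lemma~6.3 and Corollary~6.4]{ROT}. The new
step is to sum these elements over~$a$, which gives the exchange
relation~\eqref{e:exchange}. The induction then removes just one index and
reduces to the recursion~\eqref{e:rec}, so that neither the six-element
identity nor the criterion \cite[Theorem~7.4]{ROT} built on it is needed.
\end{remark}

For the super version, declare each index to be either \emph{barred} or
\emph{unbarred}. Define $\bar e_k(\bu_S)$ as in~\eqref{e:ek}, but sum over the
weakly decreasing sequences in which only barred indices may repeat.

\begin{theorem}[{\cite[Theorem~1.6]{ROT}}]
\label{t:super}
For $\bu,\bv\in R^N$, the following are equivalent:
\begin{itemize}
\item $[\bar e_k(\bu_S),\bar e_\ell(\bv_S)]=0$ for all $S$ and all $k,\ell$;
\item $[\bar e_k(\bu_S),\bar e_\ell(\bv_S)]=0$ whenever $|S|\le3$ and one of
$k,\ell$ equals~$1$.
\end{itemize}
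\end{theorem}

\section{Rules of Three for invertible elements}
\label{s:inv}

For $S=\{s_1<\cdots<s_m\}$, we abbreviate
\[
g_S=g_{s_m}\cdots g_{s_1},\qquad h_S=h_{s_m}\cdots h_{s_1},\qquad
U_S=\sum_{i\in S}u_i,\qquad V_S=\sum_{i\in S}v_i.
\]
Empty products are $1$ and empty sums are~$0$.

In the next three theorems, $g_1,\dots,g_N,h_1,\dots,h_N$ are invertible
elements of a ring~$A$. The versions in~\cite{ROT} only ask for invertibility
in some larger ring; to obtain them, take $A$ to be that ring.

\begin{theorem}[{Sums \emph{vs.}\ products, \cite[Theorem~3.2]{ROT}}]
\label{t:sum}
Let $v_1,\dots,v_N\in A$. If $[g_S,V_S]=0$ for $|S|\le3$, then $[g_S,V_S]=0$
for all~$S$.
\end{theorem}

\begin{theorem}[{Products \emph{vs.}\ products and sums,
\cite[Theorem~3.4]{ROT}}]
\label{t:half}
If $g_S$ commutes with $h_S$ and with $\sum_{i\in S}h_i$ for $|S|\le3$, then it
does so for all~$S$.
\end{theorem}

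\begin{theorem}[{\cite[Theorem~3.5]{ROT}}]
\label{t:both}
Put $u_i=g_i$ and $v_i=h_i$. Suppose that $[U_S,V_S]=0$ for $|S|\le2$, and that
$[g_S,V_S]=[h_S,U_S]=0$ for $|S|\le3$. Then, for all~$S$, each of $g_S,U_S$
commutes with each of $h_S,V_S$.
\end{theorem}

\section{Proof of Theorem~\ref{t:main}}
\label{s:proof}

\begin{lemma}[The Rule of Two for conjugation]
\label{l:two}
Let $z,d_1,\dots,d_n,g_1,\dots,g_n$ be elements of a ring, with the $g_i$
invertible. If the relation
\[
g_T\,z\,g_T^{-1}=z+\sum_{a\in T}d_a
\]
holds for all $T\subset\{1,\dots,n\}$ with $|T|\le2$, then it holds for all
$T\subset\{1,\dots,n\}$.
\end{lemma}

\begin{proof}
Conjugation by $g_b$ sends $z$ to $z+d_b$. For $a<b$, it sends
$z+d_a=g_azg_a^{-1}$ to $z+d_a+d_b$, so it fixes~$d_a$. Now conjugate $z$
successively by the $g_b$ with $b\in T$, in increasing order of~$b$. Each step
adds $d_b$ and fixes the summands $d_a$ added before.
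\end{proof}

From now on, whenever $S$ is nonempty, we write
\[
c=\max S,\qquad T=S\setminus\{c\},
\]
so that $g_S=g_cg_T$ and $V_S=v_c+V_T$.

\begin{lemma}
\label{l:exchange}
Let $v_1,\dots,v_N,g_1,\dots,g_N$ be elements of a ring, with the $g_i$
invertible. If $[g_S,V_S]=0$ for $|S|\le3$, then every nonempty $S$ satisfies
\begin{equation}
\label{e:exchange}
g_c\,[g_T,v_c]=[V_T,g_c]\,g_T.
\end{equation}
\end{lemma}

\begin{proof}
Since $[g_c,v_c]=0$, the Leibniz rule gives
\begin{equation}
\label{e:leibniz}
[g_S,V_S]-g_c[g_T,V_T]=g_c[g_T,v_c]-[V_T,g_c]g_T.
\end{equation}
Thus \eqref{e:exchange} holds for $|T|\le2$. Multiplying \eqref{e:exchange} by
$g_c^{-1}$ on the left and by $g_T^{-1}$ on the right puts it in the equivalent
form
\begin{equation}
\label{e:conj}
g_T\,v_c\,g_T^{-1}=v_c+\sum_{a\in T}g_c^{-1}[v_a,g_c].
\end{equation}
For each fixed $c$, Lemma~\ref{l:two} extends this to all
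$T\subset\{1,\dots,c-1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main} and Corollary~\ref{c:product}]
Each condition of the theorem implies the next, so we assume the third and
prove the first. The elements $g_i=1+xu_i$ and $h_i=1+yv_i$ are invertible in
the power series ring $R[[x,y]]$, and
\[
g_S=\sum_k x^ke_k(\bu_S),\qquad h_S=\sum_\ell y^\ell e_\ell(\bv_S).
\]
We must therefore show that $g_Sh_S=h_Sg_S$, given that $[g_S,V_S]=[h_S,U_S]=0$
for $|S|\le3$.

In particular, we are given $[U_S,V_S]=0$ for $|S|\le2$. This says that
$[u_c,v_c]=0$ and $[v_a,u_c]=[u_a,v_c]$ for $a<c$. Hence for every nonempty~$S$,
\begin{equation}
\label{e:w}
g_ch_c=h_cg_c\qquad\text{and}\qquad w:=[V_T,u_c]=[U_T,v_c].
\end{equation}
By Lemma~\ref{l:exchange},
\[
g_c[g_T,h_c]=y\,g_c[g_T,v_c]=y\,[V_T,g_c]\,g_T=xy\,w\,g_T.
\]
The same lemma, applied to the $u_i$ and the $h_i$, gives
$h_c[h_T,g_c]=xy\,w\,h_T$. Consequently
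\begin{equation}
\label{e:rec}
\begin{aligned}
g_Sh_S&=g_cg_Th_ch_T=(g_ch_c+xy\,w)\,g_Th_T,\\
h_Sg_S&=h_ch_Tg_cg_T=(h_cg_c+xy\,w)\,h_Tg_T.
\end{aligned}
\end{equation}
The factors in parentheses are equal, so $g_Sh_S=h_Sg_S$ by induction on~$|S|$,
starting from $S=\varnothing$. Iterating the first line of~\eqref{e:rec} gives
the corollary.
\end{proof}

\section{Proofs of Theorems~\ref{t:super}, \ref{t:sum}, \ref{t:half},
and~\ref{t:both}}
\label{s:other}

\begin{proof}[Proof of Theorem~\ref{t:super}]
Assume the second condition. Keep $g_i=1+xu_i$ and $h_i=1+yv_i$ for
unbarred~$i$, and put $g_i=(1-xu_i)^{-1}$ and $h_i=(1-yv_i)^{-1}$ for
barred~$i$. Then $g_S$ and $h_S$ are the generating functions of the
$\bar e_k(\bu_S)$ and the $\bar e_\ell(\bv_S)$, and $[g_S,V_S]=[h_S,U_S]=0$ for
$|S|\le3$. As before, Lemma~\ref{l:exchange} applies and \eqref{e:w} holds.

If $c$ is unbarred, the derivation of \eqref{e:rec} is unchanged. If $c$ is
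barred, then $g_c^{-1}[V_T,g_c]=[g_c^{-1},V_T]g_c=x\,w\,g_c$, so \eqref{e:conj}
gives $g_Th_c^{-1}g_T^{-1}=h_c^{-1}-xy\,w\,g_c$. Hence
\[
g_Th_T\,(g_Sh_S)^{-1}=g_Th_c^{-1}g_T^{-1}g_c^{-1}=(g_ch_c)^{-1}-xy\,w.
\]
By symmetry and \eqref{e:w}, $h_Tg_T\,(h_Sg_S)^{-1}$ has the same value. In both
cases, $g_Th_T=h_Tg_T$ implies $g_Sh_S=h_Sg_S$, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sum}]
By \eqref{e:exchange} and \eqref{e:leibniz}, we have $[g_S,V_S]=g_c[g_T,V_T]$.
Now use induction on~$|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:half}]
Put $v_i=h_i$. The claim about sums is Theorem~\ref{t:sum}. By
Lemma~\ref{l:exchange} and the relation $g_ch_c=h_cg_c$,
\[
g_Sh_S=(h_cg_c+[V_T,g_c])\,g_Th_T,\qquad\text{while}\qquad
h_Sg_S=(h_ch_Tg_ch_T^{-1})\,h_Tg_T.
\]
So if $g_T$ commutes with $h_T$, then $g_Sh_S=h_Sg_S$ is equivalent to
\[
h_T\,g_c\,h_T^{-1}=g_c+\sum_{a\in T}h_c^{-1}[h_a,g_c].
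\]
The last relation thus holds for $|T|\le2$, and by Lemma~\ref{l:two} for all
$T\subset\{1,\dots,c-1\}$. Induction on $|S|$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:both}]
The first hypothesis gives \eqref{e:w}, and hence
$[U_S,V_S]=[U_T,V_T]$. Since now $u_c=g_c$ and $v_c=h_c$,
Lemma~\ref{l:exchange} gives $g_c[g_T,h_c]=wg_T$ and $h_c[h_T,g_c]=wh_T$. Thus
\eqref{e:rec} holds with $1$ in place of~$xy$. By induction,
$[U_S,V_S]=[g_S,h_S]=0$ for all~$S$. The other two commutators vanish by
Theorem~\ref{t:sum}.
\end{proof}

\end{document}
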